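\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\title[Regular subgraphs of linear hypergraphs]{The extremal exponent for regular subgraphs of linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $r\geq 2$, $k\geq 3$ and $k\equiv 1$ or $2 \pmod r$, then the maximum number of edges in an $n$-vertex linear $k$-uniform hypergraph with no $r$-regular subgraphs is $n^{2-\frac{r}{(r-1)(k-1)}+o(1)}$. For all other pairs $(k,r)$ we determine the exponent up to an additive error of $4/(k-1)^2$. We also discuss the cases which remain open.
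\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How many edges force a regular subgraph of a given degree $r$? For graphs and $r\geq 3$ this is a problem of Erd\H{o}s and Sauer. Pyber~\cite{Pyber} proved that $O(n\log n)$ edges suffice, Pyber, R\"odl and Szemer\'edi~\cite{PRS} showed that $\Omega(n\log\log n)$ edges are needed, and Janzer and Sudakov~\cite{JS} proved that the second bound is the truth.

For $k$-uniform hypergraphs, a star has no regular subgraphs of degree at least two. Mubayi and Verstra\"ete~\cite{MV} and Han and Kim~\cite{HK} solved the problem for $r=2$ and large $n$, and Kim~\cite{Kim} showed that the full star is asymptotically extremal whenever $k>r$. The picture changes for \emph{linear} hypergraphs, in which any two edges share at most one vertex, since large stars are no longer available. Let $f_{k,r}(n)$ be the maximum number of edges in an $n$-vertex linear $k$-uniform hypergraph with no $r$-regular subgraphs. Dellamonica et al.~\cite{DHL} began the study of this function and asked whether $f_{3,3}(n)=o(n^2)$. It was shown in~\cite{Kim}, following an observation of Verstra\"ete, that $f_{k,r}(n)=o(n^2)$ for all $k,r\geq 3$. Janzer, Sudakov and Tomon~\cite{JST} proved that $f_{3,2}(n)=n^{1+o(1)}$, and that for fixed $k$ and $r$,
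\begin{equation}\label{eq:JST}
\Omega\Big(n^{2-\frac{r}{(r-1)(k-1)}}\Big)\leq f_{k,r}(n)\leq n^{2-\frac1{k-1}}(\log n)^{O(1)}.
\end{equation}
These general upper bounds come from finding many matchings with the same vertex set and applying a sunflower lemma, and their exponents do not depend on $r$. As far as we know, the exponent of $f_{k,r}(n)$ has not been determined for any pair with $k,r\geq3$.

In this paper we determine it for every $r$ and infinitely many $k$. Our main results are the following.

\begin{theorem}\label{thm:tight}
Let $r\geq 2$ and $k\geq 3$ be integers with $k\equiv 1$ or $2\pmod r$. Then
$$f_{k,r}(n)=n^{2-\frac{r}{(r-1)(k-1)}+o(1)}.$$
\end{theorem}

For example, $f_{4,3}(n)=n^{3/2+o(1)}$ and $f_{5,3}(n)=n^{13/8+o(1)}$.

\begin{theorem}\label{thm:general}
Let $r\geq 2$ and $k\geq 3$ be integers, let $s\in\{0,\dots,r-1\}$ be the remainder of $k-2$ modulo $r$, and let
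$$\theta:=k-1-\Big\lfloor\frac{k-2}{r}\Big\rfloor-\frac1{r-s}.$$
Then $f_{k,r}(n)\leq n^{2-1/\theta+o(1)}$.
\end{theorem}

Note that
$$\theta-\frac{(r-1)(k-1)}{r}=\frac{s+1}{r}-\frac1{r-s}.$$
The right side lies in $[0,1)$ and vanishes for $s=0$ and $s=r-1$. Thus Theorem~\ref{thm:general} and the lower bound in~\eqref{eq:JST} imply Theorem~\ref{thm:tight}. For every pair $(k,r)$, Theorem~\ref{thm:general} improves the upper exponent in~\eqref{eq:JST} and brings it within $4/(k-1)^2$ of the lower one.

We build the subgraph a few edges at a time and record the degrees modulo $r$. This is a walk in a directed version of the Kikuchi graph. Such graphs~\cite{WEM} have been used to find small even subgraphs~\cite{GKM,BKNPW,SH} and short linear dependencies~\cite{KM}; see~\cite{HJJS} for related work on small subgraphs of large minimum degree. A closed walk with distinct edges gives a subgraph whose degrees are divisible by $r$. To make it $r$-regular, no vertex may go around $\mathbb{Z}_r$ twice. We treat this as a rainbow condition and count pivotal colours, as in the work of Alon, Buci\'c, Sauermann, Zakharov and Zamir~\cite{ABSZZ}.

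The main difficulty is that forbidding a vertex removes states from the graph and not only arcs. Once we forbid the vertices which the starting state already uses, only an exponentially small fraction of the states remains. Our main tool, Lemma~\ref{lem:stable}, shows that expansion survives such a deletion. Its proof combines stochastic localization~\cite{Eldan,CE} with a trace exponential potential of the kind used in matrix concentration~\cite{Tropp}.

In Section~\ref{sec:prelim} we state a general result on closed walks, Theorem~\ref{thm:walk}. We develop the tools for it in Sections~\ref{sec:expansion} and~\ref{sec:stability} and prove it in Section~\ref{sec:walk}. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:general}, and in Section~\ref{sec:questions} we pose some questions.

\section{Preliminaries}\label{sec:prelim}

An \emph{$r$-regular subgraph} is a nonempty set of edges covering each vertex either $r$ times or not at all. Logarithms are natural. A \emph{$q$-random subset} of a set contains each element independently with probability $q$. For a probability measure $\pi$ we write $H(\pi)$ for its entropy, and $\Ent(g):=\E_\pi[g\log g]-\E_\pi g\log\E_\pi g$ for $g\geq0$.

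We use the spread lemma of~\cite{ALWZ,FKNP} in the following form.

\begin{theorem}[see~\cite{MNSZ}]\label{thm:spread}
There is an absolute constant $C$ such that the following holds. Let $S$ be a random subset of a set $X$ of size at most $N$, where $N\geq2$, with $\PP(I\subseteq S)\leq\kappa^{-|I|}$ for all $I\subseteq X$. If $q\geq C\kappa^{-1}\log N$, then with probability at least $0.9$ a $q$-random subset of $X$ contains one of the possible values of $S$.
\end{theorem}

The next result follows from Lemma 3.1 and Theorem 3.7 in~\cite{DSC}.

\begin{theorem}[\cite{DSC}]\label{thm:DSC}
Let $-L$ generate a finite reversible Markov chain with stationary measure $\pi$, and suppose $\Ent(f^2)\leq t_0\langle f,Lf\rangle_\pi$ for all $f$. If $c>0$ and $\tau\geq t_0\big(\frac14\log_+\log\frac1{\min\pi}+\frac c2\big)$, then $\tr e^{-2\tau L}\leq 1+e^{2-2c}$.
\end{theorem}

We also need some standard facts about self-adjoint matrices, for which see~\cite{Carlen}. Here $A$ is positive definite. A \emph{density matrix} $\rho$ is positive semidefinite with trace one, and $H(\rho):=-\tr(\rho\log\rho)$.
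\begin{itemize}
\item[(M1)] $\tr(AG)\leq\tr(A\log A-A)+\tr e^G$. For a density matrix, $\tr(\rho G)+H(\rho)\leq\log\tr e^G$, with equality if $\rho=e^G/\tr e^G$.
\item[(M2)] $\tr e^{G+G'}\leq\tr(e^Ge^{G'})$ (Golden--Thompson).
\item[(M3)] $A\mapsto\tr e^{G+\log A}$ is increasing and concave (Lieb~\cite{Lieb}).
\item[(M4)] $A\mapsto\tr(A\log A)$ is convex.
\end{itemize}

Now we introduce the setting in which we look for closed walks.

\begin{definition}
Let $X$ be a finite set of \emph{labels} and $\Omega$ a finite set of \emph{states}, where each state $x$ has a \emph{support} $S(x)\subseteq X$. An \emph{arc} $\alpha$ from $x$ to $y$ comes with a set $\alpha^+$ of labels which are \emph{born} and a set $\alpha^-$ of labels which \emph{die}, such that
$$\alpha^+\cap S(x)=\alpha^-\cap S(y)=\emptyset,\qquad S(x)\cup\alpha^+=S(y)\cup\alpha^-.$$
A \emph{circuit} $o$ is a directed cycle of arcs, and $M(o)$ is the set of labels born along it. A \emph{$b$-system} is a finite family of circuits such that each circuit $o$ has at most $b$ states, $|M(o)|\leq b$, and $M(o)$ meets both $S(x)$ and $X\setminus S(x)$ for every state $x$ of $o$. A \emph{weighting} consists of a positive probability measure $\pi$ on $\Omega$ and a weight $w_o>0$ for each circuit. For $z\notin S(x)$, the \emph{load} of $z$ at $x$ is
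$$\ell(x,z):=\frac1{\pi(x)}\sum_{o\,:\,x\in o,\ z\in M(o)}w_o.$$
\end{definition}

Along a closed walk each label is born as often as it dies. Also, $S(x)\setminus M(o)$ is the same for all $x\in o$, and every label in $M(o)$ is missing from the support of some state of $o$.

\begin{theorem}\label{thm:walk}
For all $b\geq 2$ and $0<\eps<1$, the following holds when $N$ is sufficiently large. Consider a weighted $b$-system with at most $N$ labels in which all loads are at most $1$ and
$$\sum_o w_o>N^{\eps}H(\pi).$$
Then the arcs of its circuits contain a nonempty closed walk along which no label is born twice.
\end{theorem}

In Sections~\ref{sec:expansion}--\ref{sec:walk} we assume that $N$ is large and $|X|\leq N$, and implicit constants depend only on $b$ and $\eps$.

\section{Expansion of circuit systems}\label{sec:expansion}

For a weighted system, we define
$$\cE(f,g):=\sum_ow_o\sum_{\{x,y\}\subseteq o}(f(x)-f(y))(g(x)-g(y)),\qquad \cE(f):=\cE(f,f).$$
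Let $L$ be the self-adjoint operator on $L^2(\pi)$ with $\langle f,Lg\rangle_\pi=\cE(f,g)$, that is,
$$Lf(x)=\sum_{o\ni x}\frac{w_o}{\pi(x)}\sum_{y\in o}(f(x)-f(y)).$$
Each circuit through $x$ has a label outside $S(x)$. So if the loads are $O(1)$, then
\begin{equation}\label{eq:rate}
\cE(1_{\{x\}})=O(N)\pi(x).
\end{equation}
For $U\subseteq\Omega$, let $\partial(U)$ be the total weight of the arcs leaving $U$, where an arc has the weight of its circuit. A circuit meeting both $U$ and its complement has such an arc, so $\cE(1_U)\leq b^2\partial(U)$. Let $\pi_z:=\pi(\{x:z\in S(x)\})$.

First we pass to a subsystem which satisfies a logarithmic Sobolev inequality.

\begin{lemma}\label{lem:LSI}
Under the assumptions of Theorem~\ref{thm:walk}, there are $\Omega'\subseteq\Omega$ and a nonempty subfamily of circuits inside $\Omega'$ which have a weighting with all loads at most $b$ and
\begin{equation}\label{eq:LSI}
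\Ent(f^2)\leq N^{-\eps}\cE(f)\quad\text{for all }f:\Omega'\to\mathbb{R}.
\end{equation}
\end{lemma}

\begin{proof}
For a probability measure $p$ on $\Omega$, let $w_o(p)$ be $w_o$ times the harmonic mean of the numbers $p(x)/\pi(x)$ with $x\in o$. This mean is zero if one of the numbers is zero. Choose $p$ to maximize the continuous function
$$J(p):=\sum_ow_o(p)-N^\eps H(p).$$
Let $\Omega'$ be the support of $p$, keep the circuits with $w_o(p)>0$, and use the weighting $(p,w_o(p))$. Some circuit is kept since $J(p)\geq J(\pi)>0$. As $w_o(p)\leq bw_op(x)/\pi(x)$ for $x\in o$, the loads are at most $b$.

Let $g>0$ be a function on $\Omega'$ with $\E_pg=1$. Let $a_o$ and $h_o$ be the arithmetic and harmonic means of $g$ on $o$, both with weights proportional to $\pi(x)/p(x)$. Then $w_o(pg)=w_o(p)h_o$ and $H(pg)=H(p)-\Ent(g)-\E_p[(g-1)\log p]$. Hence, for some linear functional $\Lambda$,
$$0\geq J(pg)-J(p)=\Lambda(g-1)+N^\eps\Ent(g)-\sum_ow_o(p)(a_o-h_o).$$
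The last two terms are of second order in $g-1$, so $\Lambda$ vanishes on functions of mean zero.

If $g$ takes values in $[u,v]$ on $o$, then $g+uv/g\leq u+v$ there, and so
$$a_o-h_o\leq u+v-uv/h_o-h_o\leq(\sqrt v-\sqrt u)^2.$$
Thus $N^\eps\Ent(g)\leq\cE(\sqrt g)$, and~\eqref{eq:LSI} follows by scaling and continuity.
\end{proof}

We measure expansion by the following potential. We identify a function $g:\Omega\to\mathbb{R}$ with the operator of multiplication by $g$, and for $t>0$ we let
$$F(g):=\log\tr e^{g-tL}-\tfrac12\log\E_\pi e^{2g},\qquad\Phi(t):=\sup_gF(g).$$
Note that $\Phi(t)\geq F(0)\geq0$. Given $g$, let $\rho:=e^{g-tL}/\tr e^{g-tL}$, and let $p$ be the probability measure on $\Omega$ formed by the diagonal entries of $\rho$. By (M1) and Jensen's inequality,
\begin{equation}\label{eq:gibbs}
F(g)\leq H(\rho)+\tfrac12\Ent(p/\pi)-t\tr(\rho L),
\end{equation}
with equality if $p$ is proportional to $\pi e^{2g}$.

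\begin{lemma}\label{lem:initial}
If the loads are $O(1)$ and~\eqref{eq:LSI} holds, then $\Phi(N^{-\eps}\log^2N)\leq1/N$.
\end{lemma}

\begin{proof}
Let $t:=N^{-\eps}\log^2N$. Write $p/\pi=\sum_i\rho_i\phi_i^2$, where $\rho_i$ and $\phi_i$ are the eigenvalues and orthonormal eigenfunctions of $\rho$. By convexity and~\eqref{eq:LSI}, $\Ent(p/\pi)\leq t\tr(\rho L)$. By (M1), $H(\rho)\leq\log\tr e^{-tL/2}+\frac t2\tr(\rho L)$. So~\eqref{eq:gibbs} gives $\Phi(t)\leq\log\tr e^{-tL/2}$. Finally,~\eqref{eq:rate} and~\eqref{eq:LSI} give $\log(1/\min\pi)\leq N$, and Theorem~\ref{thm:DSC} completes the proof.
\end{proof}

Let $\psi(v):=v\log(e/v)$. This function is increasing and concave on $(0,1]$.

\begin{lemma}\label{lem:conseq}
Suppose that the loads are $O(1)$, $t\leq N^{-\eps/2}$ and $\Phi(t)\leq1/100$. Then the following hold.
\begin{itemize}
\item[(a)] If $0<\pi(U)\leq3/4$, then $\partial(U)\geq\psi(\pi(U))/(20b^2t)$.
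\item[(b)] $\min\pi\geq e^{-N}$.
\item[(c)] The chain generated by $-L$ is irreducible. From any starting state, its law at time $t\log^3N$ is within total variation distance $N^{-10}$ of $\pi$.
\item[(d)] If a label $z$ is missing from some support and all its loads are at most $\ell=O(1)$, then $\pi_z=O(t\ell)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\E_\pi f^2=1$, then $\log\tr e^{g-tL}\geq\langle f,(g-tL)f\rangle_\pi$. Taking $e^{2g}=f^2$, and using continuity when $f$ has zeros, we get
\begin{equation}\label{eq:defective}
\tfrac12\Ent(f^2)\leq t\cE(f)+\tfrac1{100}.
\end{equation}
Applied to normalized indicator functions, this gives (a), and with~\eqref{eq:rate} it gives (b). Irreducibility follows from (a).

Let $h_\tau$ be the density of the chain at time $\tau$. Then
$$\tfrac{d}{d\tau}\Ent(h_\tau)=-\cE(h_\tau,\log h_\tau)\leq-4\cE(\sqrt{h_\tau}).$$
So~\eqref{eq:defective} and (b) give $\Ent(h_\tau)\leq\frac1{50}+Ne^{-2\tau/t}$. By Pinsker's inequality, the total variation distance at time $t\log N$ is at most $1/8$ from every starting state. Submultiplicativity now gives (c).

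For (d), let $U:=\{x:z\in S(x)\}$. By the load bound, both $\partial(U)$ and $\partial(\Omega\setminus U)$ are at most $b\ell\,\pi(\Omega\setminus U)$. By (a) this forces $\pi(\Omega\setminus U)>3/4$. Applying (a) to $U$ gives the result.
\end{proof}

\begin{lemma}\label{lem:isspread}
Suppose that the loads are $O(1)$, that~\eqref{eq:LSI} holds, and that no label lies in every support. Then $\pi(\{x:I\subseteq S(x)\})\leq N^{-\eps|I|/(4b)}$ for all $I\subseteq X$.
\end{lemma}

\begin{proof}
We use Herbst's argument. Let $f(x):=|S(x)\cap I|$. By Lemmas~\ref{lem:initial} and~\ref{lem:conseq}(d), $\E_\pi f=o(|I|)$. Along a circuit $o$, the function $f$ varies by at most $b$, and it is constant unless $M(o)$ contains some $z\in I$. We charge each such circuit to $z$ and to a state $x\in o$ with $z\notin S(x)$. For $\lambda>0$ this gives
$$\cE(e^{\lambda f/2})=O(\lambda^2e^{b\lambda}|I|)\,\E_\pi e^{\lambda f}.$$
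Let $\lambda_0:=\frac{\eps}{2b}\log N$. By~\eqref{eq:LSI}, for $0<\lambda\leq\lambda_0$ we have
$$\frac d{d\lambda}\Big(\frac1\lambda\log\E_\pi e^{\lambda f}\Big)=\frac{\Ent(e^{\lambda f})}{\lambda^2\E_\pi e^{\lambda f}}=O(N^{-\eps/2}|I|).$$
Thus $\log\E_\pi e^{\lambda_0f}\leq\lambda_0|I|/2$, and Markov's inequality completes the proof.
\end{proof}

\section{Stability of expansion}\label{sec:stability}

In this section we show that $\Phi$ remains small when we make a random set of labels very rare. For $\xi\in(0,4]^X$ and $I\subseteq X$, write $\xi^I:=\prod_{z\in I}\xi_z$. We define a new weighting by
$$Z(\xi):=\sum_x\pi(x)\xi^{S(x)},\qquad \pi^\xi(x):=\frac{\pi(x)\xi^{S(x)}}{Z(\xi)},\qquad w^\xi_o:=\frac{w_o\,\xi^{S(x)\cup M(o)}}{Z(\xi)}\quad(x\in o).$$
Then
\begin{equation}\label{eq:tilt}
\frac{w_o^\xi}{\pi^\xi(x)}=\frac{w_o}{\pi(x)}\,\xi^{M(o)\setminus S(x)},
\end{equation}
so each load of $z$ is multiplied by at most $4^b\xi_z$. Let $\Phi(\xi,t)$ be the potential of this weighting.

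\begin{lemma}\label{lem:stable}
Suppose that the loads are $O(1)$, $t\leq N^{-2\eps/3}$ and $\Phi(t)\leq\eta$, where $N^{-1}\leq\eta\leq N^{-1/2}$. Let $X'\subseteq X$ and $1/4\leq q\leq1/2$. Choose a state $y$ according to $\pi$, and let $A$ be the union of $S(y)\cap X'$ and an independent $q$-random subset of $X'$. Then with probability $1-o(1)$ there is $\xi\in(0,4]^X$ such that
$$\xi_z=1/q\ \text{ on }A,\qquad\xi_z\leq N^{-5}\ \text{ on }X'\setminus A,\qquad\xi_z=1\ \text{ on }X\setminus X',$$
and $\Phi(\xi,Ct)\leq\sqrt\eta$. Here $C=O(1)$.
\end{lemma}

We will move $\xi$ by a diffusion, and compensate for its effect on $\Phi$ by slowly increasing $t$. For this we need to bound the derivatives of $\Phi$. In the next three claims we fix $\xi\in(0,4]^X$ and $t\leq N^{-\eps/2}$. The symbols $\pi$, $w_o$, $L$, $F$ and $\Phi$ refer to the weighting given by $\xi$, whose loads are $O(1)$.

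Let $G:=g-tL$ have eigenvalues $\gamma_1\geq\gamma_2\geq\cdots$, and let $\rho_i$ be the corresponding eigenvalues of $\rho$. We write operators as real matrices in an orthonormal eigenbasis of $G$. Let
$$m_{ij}:=\min\{\rho_i,\rho_j\},\qquad \Lambda_{ij}:=\int_0^1\rho_i^{1-\tau}\rho_j^\tau\,d\tau,\qquad\langle A,A'\rangle_\rho:=\sum_{i,j}\Lambda_{ij}A_{ij}A'_{ji}.$$
Then $\Lambda_{ij}\leq(\rho_i+\rho_j)/2$ and $\Lambda_{ij}(\gamma_i-\gamma_j)=\rho_i-\rho_j$. For arbitrary matrices $A,A'$, the derivative of $\log\tr e^G$ in the direction $A$ is $\tr(\rho A)$. By Duhamel's formula, its second derivative in the directions $A,A'$ is $\langle A,A'\rangle_\rho-\tr(\rho A)\tr(\rho A')$.

\begin{claim}\label{cl:smooth}
The supremum defining $\Phi$ is attained at a function $g$ which is unique up to an additive constant. At this $g$, the measure $p$ is proportional to $\pi e^{2g}$, and the second derivative of $F$ in a direction $h$ with $\E_ph=0$ is at most $-\E_ph^2$. Moreover, $\Phi$ is a smooth function of $(\xi,t)$, and $\partial_t\Phi=-\tr(\rho L)$.
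\end{claim}

\begin{proof}
Adding a constant to $g$ does not change $F$, so suppose $\max g=0$. We have
$$\frac{\partial F}{\partial g(x)}=p(x)-\frac{\pi(x)e^{2g(x)}}{\E_\pi e^{2g}}.$$
By Jensen's inequality $p(x)\geq e^{g(x)-tL(x,x)}/|\Omega|$, while the second term is at most $e^{2g(x)}/\min\pi$. So the derivative is positive once $g(x)$ is sufficiently negative, and the supremum is attained. At a critical point $p$ is proportional to $\pi e^{2g}$, and the second derivative in the direction $h$ is
$$\langle h,h\rangle_\rho-2\E_ph^2\leq\tr(\rho h^2)-2\E_ph^2=-\E_ph^2.$$
By (M3), $e^F$ is a concave function of the probability vector $\pi e^{2g}/\E_\pi e^{2g}$. Hence there is only one critical point up to constants. The remaining statements follow from the implicit function theorem.
\end{proof}

From now on $g$ is the maximizer, and $W:=t\tr(\rho L)$. For a label $z$, let $\chi_z$ be the indicator function of $\{x:z\in S(x)\}$, and define
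$$\bar\chi_z:=\chi_z-\pi_z,\qquad V_z:=\sum_{i,j}m_{ij}(\bar\chi_z)_{ij}^2,\qquad D_z:=\xi_z\frac{\partial}{\partial\xi_z},\qquad\mathcal{A}_z:=\tfrac12(D_z^2-D_z)+\pi_zD_z.$$

\begin{claim}\label{cl:derivative}
There are numbers $R_z\geq0$ with $\sum_zR_z=O(tW)$ such that $\mathcal{A}_z\Phi\leq4(R_z+V_z)$ for all $z$.
\end{claim}

\begin{proof}
We drop the subscript $z$ from $\chi$, $\bar\chi$, $D$ and $\mathcal A$. Let $L_z$ be the part of $L$ which comes from the circuits with $z\in M(o)$. By~\eqref{eq:tilt},
$$B:=tDL=t(1-\chi)L_z,\qquad DB=B,\qquad\chi B=0.$$
Let $R_z:=\tr(\rho B^*B)=\sum_{i,j}\rho_jB_{ij}^2$. The Cauchy--Schwarz inequality and the load bound give $\|Bf\|^2=O(t^2)\langle f,L_zf\rangle_\pi$. Since $\sum_zL_z\leq bL$, we get $\sum_zR_z=O(tW)$.

Both $L-L_z$ and $g$ commute with $\chi$, so $B-B^*=t(L\chi-\chi L)=\chi G-G\chi$. In other words, $B_{ij}-B_{ji}=(\gamma_j-\gamma_i)\chi_{ij}$. Let $\hat B$ be the symmetric matrix with $\hat B_{ij}=B_{ij}$ for $j\leq i$. Then
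\begin{equation}\label{eq:flip}
\sum_{i,j}\Lambda_{ij}\hat B_{ij}^2\leq2R_z,\qquad\Lambda_{ij}B_{ij}=\Lambda_{ij}\hat B_{ij}-(\rho_i-m_{ij})\bar\chi_{ij}\quad\text{for all }i,j.
\end{equation}
Note that $\rho_i-m_{ij}=0$ when $j\leq i$. Using~\eqref{eq:flip} for $i<j$, and then $\tr(\rho\bar\chi B)=-\pi_z\tr(\rho B)$, we obtain
\begin{align*}
\langle B,B\rangle_\rho&=\sum_{i,j}\Lambda_{ij}\hat B_{ij}^2-2\sum_{i,j}(\rho_i-m_{ij})\bar\chi_{ij}B_{ji}\\
&=\sum_{i,j}\Lambda_{ij}\hat B_{ij}^2+2\pi_z\tr(\rho B)+2\sum_{i,j}m_{ij}\bar\chi_{ij}B_{ji}.
\end{align*}

First we keep $g$ fixed. As $DG=D^2G=-B$, the last identity and the Cauchy--Schwarz inequality give
$$\mathcal{A}\log\tr e^G=\tfrac12\langle B,B\rangle_\rho-\tfrac12(\tr\rho B)^2-\pi_z\tr(\rho B)\leq R_z+\sqrt{R_zV_z}.$$
Let $p_z:=\E_p\chi$. We have $D\log Z=\pi_z$ and $(D^2-D)\log Z=-\pi_z^2$. The same formulas hold for $Z\cdot\E_\pi e^{2g}$ with $p_z$ in place of $\pi_z$. Hence
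$$\mathcal{A}\big(-\tfrac12\log\E_\pi e^{2g}\big)=\tfrac14(p_z-\pi_z)^2=\tfrac14\Big(\sum_i\rho_i\bar\chi_{ii}\Big)^2\leq\tfrac14V_z.$$

It remains to account for the motion of the maximizer. Let $\E_ph=0$. By~\eqref{eq:flip}, the derivative of $DF$ in the direction $h$ is
$$-\langle B,h\rangle_\rho-\tr(\rho\bar\chi h)=-\sum_{i,j}\Lambda_{ij}\hat B_{ij}h_{ji}-\sum_{i,j}m_{ij}\bar\chi_{ij}h_{ji}.$$
Its absolute value is at most $(\sqrt{2R_z}+\sqrt{V_z})(\E_ph^2)^{1/2}$. So Claim~\ref{cl:smooth} gives $D\Phi=DF$ and $D^2\Phi\leq D^2F+(\sqrt{2R_z}+\sqrt{V_z})^2$. Adding up these estimates proves the claim.
\end{proof}

\begin{claim}\label{cl:V}
If $\Phi\leq1/100$, then $\sum_zV_z=O\big((W+\Phi)/\log N+N^{-9}\big)$.
\end{claim}

\begin{proof}
Let $P_x$ be multiplication by the indicator function of $\{x\}$. Consider the matrix-valued function $\sigma(x):=\rho^{1/2}P_x\rho^{1/2}/\pi(x)$, and let $\sigma_\tau:=e^{-\tau L}\sigma$, where the semigroup acts on the variable $x$. Then $\E_\pi\sigma_\tau=\rho$ for all $\tau$. By irreducibility, $\sigma_\tau(x)$ is positive definite for $\tau>0$. Let
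$$I(\tau):=\E_\pi\tr(\sigma_\tau\log\sigma_\tau)+H(\rho),$$
which is nonnegative by (M4). Since $\sigma(x)$ has rank one and trace $p(x)/\pi(x)$, the equality case of~\eqref{eq:gibbs} gives
$$I(0)=\Ent(p/\pi)+H(\rho)\leq2(W+\Phi).$$
Let $\mathcal{D}(A,A'):=\tr(A\log A-A\log A'-A+A')$, which is nonnegative by (M1). We have
$$-I'(\tau)=\sum_ow_o\sum_{x,y\in o}\mathcal{D}(\sigma_\tau(x),\sigma_\tau(y)).$$
Let $d_z(\tau)$ be the part of this sum with $z\in M(o)$. Then
\begin{equation}\label{eq:dissipation}
\sum_z\int_0^\infty d_z(\tau)\,d\tau\leq bI(0)\leq2b(W+\Phi).
\end{equation}

Fix $z$, and let $Q:=\E_\pi[\bar\chi_z\sigma]=\rho^{1/2}\bar\chi_z\rho^{1/2}$. Let $Y:=2\int_0^\infty e^{-u\rho}Qe^{-u\rho}\,du$, so that $Y_{ij}=2Q_{ij}/(\rho_i+\rho_j)$. As $-\rho\leq Q\leq\rho$, we have $\|Y\|\leq1$. Also
$$V':=\tr(QY)=\tr(\rho Y^2)=\sum_{i,j}\frac{2\rho_i\rho_j}{\rho_i+\rho_j}(\bar\chi_z)_{ij}^2\geq V_z.$$
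Let $\phi_\tau:=\tr(\sigma_\tau Y)$ and $T:=t\log^3N$. Then
$$V'=\E_\pi[\bar\chi_z\phi_0]=\E_\pi[\bar\chi_z\phi_T]+\int_0^T\cE(\chi_z,\phi_\tau)\,d\tau.$$
Since $\E_\pi|\phi_0|\leq1$, reversibility and Lemma~\ref{lem:conseq}(c) show that the first term is at most $2N^{-10}$.

Let $\beta:=\frac\eps4\log N$. For positive definite $A,A'$, we apply (M1) with $G=\log A'+\beta Y$ and then (M2). This gives
$$\beta\tr((A-A')Y)\leq\mathcal{D}(A,A')+\tr\big(A'(e^{\beta Y}-1-\beta Y)\big)\leq\mathcal{D}(A,A')+e^\beta\tr(A'Y^2).$$
The quantity $\cE(\chi_z,\phi_\tau)$ is the sum of $w_o(\phi_\tau(x)-\phi_\tau(y))$ over circuits $o$ and states $x,y\in o$ with $z\in S(x)\setminus S(y)$. We use the last inequality with $A=\sigma_\tau(x)$ and $A'=\sigma_\tau(y)$, together with the bound on the load of $z$ at $y$, and get
$$\beta\,\cE(\chi_z,\phi_\tau)\leq d_z(\tau)+O(e^\beta)\tr(\rho Y^2)=d_z(\tau)+O(e^\beta)V'.$$
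As $Te^\beta=o(1)$, it follows that $V'\leq4N^{-10}+\frac2\beta\int_0^Td_z(\tau)\,d\tau$. Summing over $z$ and using~\eqref{eq:dissipation} proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
By Claims~\ref{cl:derivative} and~\ref{cl:V}, there is $C_1=O(1)$ with the following property. Whenever $\xi\in(0,4]^X$, $t'\leq N^{-\eps/2}$ and $\Phi(\xi,t')\leq1/100$, every set of labels $X''$ satisfies
\begin{equation}\label{eq:generator}
\sum_{z\in X''}\mathcal{A}_z\Phi(\xi,t')\leq\frac{C_1}{\log N}\big(\Phi-t'\partial_t\Phi\big)+N^{-8}.
\end{equation}

Under a reference measure $\mathbb{Q}$, let $\xi_z(u)$ for $z\in X'$ be independent geometric Brownian motions $e^{\mathsf{B}_z(u)-u/2}$, each stopped when it reaches $1/q$. Let $\xi_z(u)=1$ for $z\notin X'$. For $z\in X'$, the limit $\xi_z(\infty)$ is $1/q$ with probability $q$ and $0$ otherwise. Since $Z$ is multilinear, $Z(\xi(u))$ is a bounded martingale with mean one. Let $\PP$ have density $Z(\xi(\infty))$ with respect to $\mathbb{Q}$.

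We can sample from $\PP$ by choosing $y$ according to $\pi$, and then running independent coordinates, where those in $S(y)\cap X'$ are conditioned to reach $1/q$. So $A:=\{z\in X':\xi_z(\infty)=1/q\}$ has the law described in the lemma.

Let $u_0:=40\log N$. Under $\mathbb{Q}$, the probability that $z\in X'$ is not stopped by time $u_0$ and has $\xi_z(u_0)>N^{-5}$ is at most $\mathbb{Q}(\mathsf{B}_z(u_0)>15\log N)\leq N^{-2}$. The probability that $\xi_z(u_0)\leq N^{-5}$ and $z\in A$ is at most $N^{-5}$. Under $\PP$ these probabilities grow by a factor of at most $4$. Hence, with probability $1-o(1)$, the vector $\xi(u_0)$ has the required coordinates.

By Girsanov's theorem, under $\PP$ each coordinate which is still moving has drift $\xi_z\pi^\xi_z$. So the generator of $\xi(u)$ is the sum of $\mathcal{A}_z$ over these coordinates. Let $t(u):=te^{C_1u/\log N}$ and $C:=e^{40C_1}$, so that $t(u)\leq Ct\leq N^{-\eps/2}$ for $u\leq u_0$. We stop the process at time $u_0$, or earlier if $\Phi(\xi(u),t(u))$ reaches $\sqrt\eta$. By It\^o's formula and~\eqref{eq:generator},
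$$e^{-C_1u/\log N}\Phi(\xi(u),t(u))-N^{-8}u$$
is then a bounded supermartingale which starts at a value of at most $\eta$. Thus the probability of reaching $\sqrt\eta$ is at most $C(\eta+N^{-8}u_0)/\sqrt\eta=o(1)$, and $\xi=\xi(u_0)$ is as required.
\end{proof}

\section{Closed walks}\label{sec:walk}

In this section we prove Theorem~\ref{thm:walk}. We first pass to the subsystem given by Lemma~\ref{lem:LSI}. A label which lies in every support of this subsystem belongs to no set $M(o)$, so we may discard all such labels. By Lemma~\ref{lem:initial}, $\Phi(t_1)\leq1/N$ for $t_1:=N^{-\eps}\log^2N$.

We begin by finding a starting state whose labels the rest of the walk can avoid.

\begin{claim}\label{cl:anchor}
There are a state $x_0$, a number $t_2=O(t_1)$ and a weighting with $\Phi(t_2)\leq N^{-1/2}$ such that all loads are $O(1)$, and the loads of the labels in $S(x_0)$ are $O(N^{-5})$.
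\end{claim}

\begin{proof}
Let $A_0,A_1$ be independent $\frac12$-random subsets of $X$. Call a state $y$ \emph{bad} if the probability that $A_0\setminus S(y)$ contains the support of a state is less than $1/2$.

Suppose that the bad states have measure at least $1/2$. We apply Theorem~\ref{thm:spread} and Lemma~\ref{lem:isspread} to $\pi$ conditioned on the bad states, and find that $A_1$ contains the support of a bad state with probability at least $0.9$. Applied to $\pi$ itself, they show that the $\frac14$-random set $A_0\setminus A_1$ contains a support with probability at least $0.9$. So, with probability at least $0.8$ over $A_1$, the conditional probability of the latter event is at least $1/2$. Some $A_1$ has both properties, which contradicts the definition of a bad state.

Now apply Lemma~\ref{lem:stable} with $X'=X$, $q=1/2$ and $\eta=1/N$. The set $X\setminus A$ has the law of $A_0\setminus S(y)$, so it contains a support $S(x_0)$ with probability at least $1/4$. Hence some outcome gives both $x_0$ and a vector $\xi$ as in the lemma. By~\eqref{eq:tilt}, the weighting given by $\xi$ is as required.
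\end{proof}

From now on $\pi$ and $w_o$ denote this weighting. By irreducibility $x_0$ lies on a circuit, so $S(x_0)\neq\emptyset$. Thus $\pi(x_0)=o(1)$ by Lemma~\ref{lem:conseq}(d).

Let $X':=X\setminus S(x_0)$ and $S'(x):=S(x)\cap X'$. For $A\subseteq X'$, let $U(A)$ be the set of ends of those walks from $x_0$, including the empty walk, along which only labels of $A$ are born and none is born twice. Then $U(A)$ increases with $A$, contains $x_0$, and is contained in $\Omega_A:=\{x:S'(x)\subseteq A\}$.

\begin{claim}\label{cl:reach}
Choose $y$ according to $\pi$, and let $A$ be the union of $S'(y)$ and an independent $\frac12$-random subset of $X'$. Then $y\in U(A)$ with probability at least $3/4-o(1)$.
\end{claim}

\begin{proof}
For $1/4\leq q\leq1/2$, let $\mu(x):=\pi(x)q^{-|S'(x)|}$ and
$$Z(A):=\mu(\Omega_A),\qquad Y(A):=\mu(U(A)),\qquad v(A):=Y(A)/Z(A).$$
Let $\E_q$ denote expectation over a $q$-random subset $A$ of $X'$, and let $\PP_q$ be the law of $(y,A)$ in Lemma~\ref{lem:stable}. Under $\PP_q$, the set $A$ has density $Z(A)$ with respect to a $q$-random set, and $\PP_q(y\in U(A)\mid A)=v(A)$. The probability $\PP_q(y\in U(A))$ increases with $q$. So it is enough to find one $q$ with $\PP_q(v(A)\leq3/4)=o(1)$.

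Let $\Psi(v):=-\log\log(e/v)$. This function is concave on $(0,1]$, and $\Psi'=1/\psi$. Define
$$\Gamma(q):=\E_q\big[Z(A)\Psi(v(A))\big].$$
By Lemma~\ref{lem:conseq}(b) we have $v(A)\geq4^{-N}\pi(x_0)\geq e^{-3N}$, so $|\Gamma(q)|=O(\log N)$. We will show that $\Gamma$ grows quickly unless $v(A)$ is usually large.

Call $z\in A\setminus S(x)$ \emph{pivotal} for $x$ in $A$ if $x\in U(A)\setminus U(A-z)$. Let $\Pi(A)$ be the sum of $\mu(x)$ over all such pairs $(x,z)$. Then
$$\sum_{z\in A}\big(Z(A)-Z(A-z)\big)=-q\,\partial_qZ(A),\qquad\sum_{z\in A}\big(Y(A)-Y(A-z)\big)=-q\,\partial_qY(A)+\Pi(A).$$
For any function $h$ of $A$ and $q$, Russo's formula gives
$$\frac{d}{dq}\E_qh=\E_q\Big[\partial_qh(A)+\frac1q\sum_{z\in A}\big(h(A)-h(A-z)\big)\Big].$$
The function $Z\Psi(Y/Z)$ is concave in $(Y,Z)$, so its value at $A-z$ lies below its tangent plane at $A$. The terms with $\partial_qY$ and $\partial_qZ$ therefore cancel, and we obtain
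\begin{equation}\label{eq:russo}
\Gamma'(q)\geq\E_q\big[\Pi(A)/\psi(v(A))\big].
\end{equation}

Now apply Lemma~\ref{lem:stable} with $t=t_2$ and $\eta=N^{-1/2}$, and let $t_3:=Ct_2$. Call $A$ \emph{good} if the vector $\xi$ in that lemma exists. Fix a good $A$ and its vector $\xi$. In the weighting given by $\xi$, every label outside $A$ has loads $O(N^{-5})$. By Lemma~\ref{lem:conseq}(d), $\pi^\xi(\Omega_A)=1-o(1)$ and $\pi^\xi_z=o(1)$ for all $z\in A$. On $\Omega_A$ the measure $\pi^\xi$ is proportional to $\mu$. Hence
\begin{equation}\label{eq:half}
Z(A')\geq Z(A)/2\quad\text{whenever }A'\subseteq A\text{ and }|A\setminus A'|\leq b.
\end{equation}

Suppose also that $v(A)\leq3/4$. In the same weighting, the arcs which start in $U(A)$ and on which a label outside $A$ is born have total weight $O(N^{-4})\pi^\xi(U(A))$. This is negligible compared with the lower bound on $\partial(U(A))$ in Lemma~\ref{lem:conseq}(a). So that bound and~\eqref{eq:tilt} give
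\begin{equation}\label{eq:boundary}
Z(A)\leq\frac{O(t_3)}{\psi(v(A))}\sum_{\alpha}\frac{w_o}{\pi(x)}\,\mu(x).
\end{equation}
Here the sum is over the arcs $\alpha$ which leave $U(A)$ and have $\alpha^+\subseteq A$, while $o$ is the circuit of $\alpha$ and $x$ is its starting state.

For such an arc we have $x\notin U(A\setminus\alpha^+)$, since otherwise we could append $\alpha$ to a walk ending at $x$. Remove the labels of $\alpha^+$ from $A$ one by one, in an order fixed in advance. At some step the next label $z$ is pivotal for $x$ in the current set $A'$. By~\eqref{eq:half}, $v(A')\leq2v(A)$, so $\psi(v(A'))\leq2\psi(v(A))$. Since $q\leq1/2$, a $q$-random set is at least as likely to equal $A'$ as to equal $A$. Moreover, $A$ is determined by $A'$, $\alpha$ and $z$. For fixed $x$ and $z$, the sum of $w_o/\pi(x)$ over the arcs from $x$ on which $z$ is born is at most $\ell(x,z)=O(1)$. Averaging~\eqref{eq:boundary} and using~\eqref{eq:russo}, we get
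$$\PP_q\big(A\text{ is good and }v(A)\leq3/4\big)\leq O(t_3)\,\E_q\big[\Pi(A)/\psi(v(A))\big]\leq O(t_3)\,\Gamma'(q).$$
The integral of the right side over $[1/4,1/2]$ is $O(t_3\log N)=o(1)$. Since $A$ is good with probability $1-o(1)$, a suitable $q$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Reversing all arcs and exchanging births with deaths does not change the sets $M(o)$, the loads or $L$. So Claim~\ref{cl:reach} also holds for the reversed system, with the same $x_0$. Choose $y$ according to $\pi$, and split $X'\setminus S(y)$ uniformly at random into two sets $A_1$ and $A_2$. With probability at least $1/2-o(1)$, we have $y\neq x_0$ and there are
\begin{itemize}
\item a walk $P_1$ from $x_0$ to $y$ on which only labels of $A_1\cup S'(y)$ are born, each at most once;
\item a walk $P_2$ from $y$ to $x_0$ on which only labels of $A_2\cup S'(y)$ die, each at most once.
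\end{itemize}
Consider the closed walk $P_1P_2$. A label of $S(x_0)$ is not born on $P_1$, so it dies at most once there, and it does not die on $P_2$. Hence it is born at most once in total. A label of $A_1\cup S'(y)$ is born at most once on $P_1$. It is not born on $P_2$, as it would then die there once if it lies in $A_1$, and twice if it lies in $S'(y)$. A label of $A_2$ is not born on $P_1$, and on $P_2$ it is born as often as it dies, which is at most once. This proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:main}

Let $a:=k-2-\lfloor(k-2)/r\rfloor\geq1$, so that $\theta=a+1-\frac1{r-s}\geq1$. Fix a small $\eps>0$, let $n$ be large, and consider an $n$-vertex linear $k$-uniform hypergraph with at least $n^{2-1/\theta+10\eps}$ edges. We show that it has an $r$-regular subgraph. In this section implicit constants depend only on $k$, $r$ and $\eps$.

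We first clean the hypergraph as in~\cite{DHL,JST}. Take a $k$-partite subgraph $\mathcal{H}'$ with a constant fraction of the edges, and split each part into dyadic classes according to the degrees in $\mathcal{H}'$. Some choice of one class $V_i$ from each part spans $|\mathcal{H}'|/(\log n)^{O(1)}$ edges. We number the parts so that $V_k$ is the class of largest degrees. Then there is $\Delta\leq2n$ such that all chosen vertices have degree at most $\Delta$, and $|V_k|\leq2|\mathcal{H}'|/\Delta$. Among the edges spanned by these classes, we lose at most half by deleting the vertices of $V_1$ whose degree is less than the number of these edges divided by $2n$. Let $\mathcal{H}$ be the resulting hypergraph, let $E$ be its number of edges, and let $d(v)$ denote degrees in $\mathcal{H}$. Define
$$\delta:=\frac E{2n},\qquad T:=\frac E\Delta,\qquad m:=Tn^{-3\eps},\qquad\lambda:=\frac nm.$$
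Then $E\geq n^{2-1/\theta+10\eps-o(1)}$ and $T\geq\delta\geq n^{9\eps}$. Every vertex of $V_1$ has degree at least $\delta$, every part has size at least $T$, and $|V_k|\leq Tn^{o(1)}$. Also $1\leq\lambda\leq2n^{2+3\eps}/E\leq n^{1/\theta}$, so
\begin{equation}\label{eq:delta}
\delta\geq n^{9\eps}\lambda^{\theta-1}=n^{9\eps}\lambda^{a-\frac1{r-s}}.
\end{equation}

A \emph{star} is a tuple $Y=(e_1,\dots,e_r)$ of distinct edges with a common vertex $c\in V_1$, called its \emph{centre}. By linearity the other $r(k-1)$ vertices, its \emph{leaves}, are distinct. Let $\nu(Y):=E^{-1}d(c)^{1-r}$. This is the probability of obtaining $Y$ when we choose $e_1$ uniformly, and then choose $e_2,\dots,e_r$ independently and uniformly among the edges at the same centre. This experiment is symmetric in the $r$ edges, and it gives a star with probability $1-o(1)$.

Now we define a system. The labels are the vertices and edges of $\mathcal{H}$, so we can take $N=n^2$. The states are the vectors $x\in\mathbb{Z}_r^{V'}$, where $V':=V_2\cup\dots\cup V_k$, and $S(x)$ is the set of nonzero coordinates of $x$.

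For each star $Y$ and each assignment $\omega$ of values to the other vertices of $V'$, we have a circuit with states $x_\tau$ for $\tau\in\mathbb{Z}_r$. The state $x_\tau$ agrees with $\omega$, and it gives the value $i+j+\tau$ to the vertex of $e_i$ in $V_j$. On the arc from $x_\tau$ to $x_{\tau+1}$, the centre and the edges of $Y$ are born and die. In addition, the leaves with value $0$ in $x_\tau$ are born, and the leaves with value $0$ in $x_{\tau+1}$ die. Thus $M(o)$ consists of the vertices and edges of $Y$, and we have an $(rk+1)$-system.

\begin{claim}\label{cl:regular}
A nonempty closed walk along which no label is born twice gives an $r$-regular subgraph of $\mathcal{H}$.
\end{claim}

\begin{proof}
The stars on the arcs of the walk have distinct centres and no common edges, so each centre has degree $r$ in their union. Each arc adds $1$ to the value of every leaf of its star. As the walk is closed, the degree of a vertex of $V'$ in the union is $r$ times the number of its births, which is $0$ or $r$.
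\end{proof}

For $v\in V_j$ with $j\geq2$, let
$$p_v:=m\Big(\frac{d(v)}E+\frac1{|V_j|}\Big)\leq2n^{-3\eps}.$$
Let $\pi$ be the product measure in which $x_v$ takes each nonzero value with probability $p_v$. Since $p_v\geq1/n$ and $\sum_vp_v=2(k-1)m$, we have $H(\pi)=O(m\log n)$. We call the vertices of $V_2\cup\dots\cup V_{k-1}$ \emph{middle} vertices. Let $p'_v:=1/\lambda$ for a middle vertex and $p'_v:=n^{-4\eps}$ for $v\in V_k$. Then $p_v\geq p'_v$.

Let $S(Y,\tau)$ be the set of leaves of $Y$ with nonzero value in $x_\tau$. By the choice of the values, $r-s$ edges of $Y$ contain exactly $a$ middle vertices of $S(Y,\tau)$, and the other $s$ edges contain exactly $a-1$.

\begin{claim}\label{cl:second}
For every $\tau\in\mathbb{Z}_r$, every $J\subseteq V'$ and every label $z\notin J$,
$$\nu\big(\{Y:z\text{ is a vertex or an edge of }Y,\ J\subseteq S(Y,\tau)\}\big)=O\Big(\frac{n^{-3\eps}}m\prod_{v\in J}p_v\Big).$$
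\end{claim}

\begin{proof}
If $J=\emptyset$, then the left side is $O(\Delta/E)=O(n^{-3\eps}/m)$. So suppose $J\neq\emptyset$. At the cost of a constant factor, we fix the position in $Y$ of $z$ and of each vertex of $J$. Let $P$ be the resulting probability, and assume $P>0$. Let $J_i$ be the part of $J$ which is placed in $e_i$. Let $I$ be the set of indices $i$ for which $J_i\neq\emptyset$, or $z$ is $e_i$, or $z$ is a leaf of $e_i$. Given the centre, linearity leaves at most one choice for each $e_i$ with $i\in I$.

By~\eqref{eq:delta}, the number $\delta\prod_{v\in J_i}p'_v$ is at least $n^{5\eps}\lambda^{-1/(r-s)}$, and it is at least $n^{5\eps}$ unless $J_i$ contains $a$ middle vertices. This exception occurs for at most $r-s$ indices. So for every nonempty $I'\subseteq[r]$,
\begin{equation}\label{eq:product}
\prod_{i\in I'}\Big(\delta\prod_{v\in J_i}p'_v\Big)\geq
\begin{cases}n^{5\eps}/\lambda&\text{always,}\\ n^{5\eps}&\text{if $J$ has no middle vertex.}\end{cases}
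\end{equation}

First suppose that $z$ is the centre, or $z$ is an edge, or two vertices are prescribed in some $e_i$. Then the centre $c$ is determined, and by~\eqref{eq:product},
$$P\leq\frac{d(c)^{1-|I|}}E\leq\frac{\delta^{1-|I|}}E=\frac{\delta^{-|I|}}{2m\lambda}\leq\frac{n^{-5\eps}}m\prod_{v\in J}p'_v.$$

Otherwise each $e_i$ with $i\in I$ has exactly one prescribed vertex, and $|I|=|J|+1$. Choose $u\in J$, a middle vertex if possible, and expose the edge containing $u$ first. Using~\eqref{eq:product} with $I'=\{i:J_i\neq\emptyset\}$, we get
$$P\leq\frac{d(u)}E\,\delta^{-|J|}\leq\frac{p_u}m\,\delta^{-|J|}\leq\frac{n^{-5\eps}}m\,p_u\prod_{v\in J-u}p'_v.$$
In both cases the claim follows from $p'_v\leq p_v$.
\end{proof}

Let $K:=mn^{2\eps}$. We give the circuit $(Y,\omega)$ the weight $K\nu(Y)\pi(\omega)$, where $\pi(\omega)$ is the marginal probability of $\omega$. The total weight is $(1-o(1))K$. Since $p_v=o(1)$, we have
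$$\ell(x,z)\leq2K\sum_{\tau'}\sum_{Y'}\nu(Y')\prod_{v\in S(Y',\tau')}p_v^{-1},$$
where the inner sum is over the stars $Y'$ which contain $z$ and whose leaves have their time-$\tau'$ values in $x$.

Fix $Y$, $\tau$ and a label $z\notin S(Y,\tau)$ of $Y$, and choose $\omega$ at random. A pair $(Y',\tau')$ can contribute to $\ell(x_\tau,z)$ only if each vertex of $S(Y',\tau')$ which is a leaf of $Y$ lies in $S(Y,\tau)$. Every other vertex $v$ of $S(Y',\tau')$ has the required value independently with probability $p_v$. We group the pairs according to $J=S(Y',\tau')\cap S(Y,\tau)$, and Claim~\ref{cl:second} gives
$$\E_\omega\,\ell(x_\tau,z)=O(Kn^{-3\eps}/m)=O(n^{-\eps}).$$
Delete each circuit $o$ which has a state $x$ and a label $z\in M(o)\setminus S(x)$ with $\ell(x,z)>1$. By Markov's inequality, the deleted circuits have total weight $O(n^{-\eps})K$. In the remaining system all loads are at most $1$, and the total weight is
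$$(1-o(1))mn^{2\eps}>N^{\eps/2}H(\pi).$$
By Theorem~\ref{thm:walk} and Claim~\ref{cl:regular}, $\mathcal{H}$ has an $r$-regular subgraph. As $\eps$ was arbitrary, this proves Theorem~\ref{thm:general}.\qed

\section{What happens for the other residues?}\label{sec:questions}

We have not determined the exponent when $k\not\equiv1,2\pmod r$. The loss in Theorem~\ref{thm:general} comes from~\eqref{eq:product}. At each step, $r-s$ edges of a star need one more middle vertex of nonzero value than the other $s$ edges, and the choice of the centre has to compensate for these $r-s$ edges alone. We expect that this reflects our choice of circuits rather than the problem.

\begin{conjecture}\label{conj}
For all $k\geq3$ and $r\geq2$, we have $f_{k,r}(n)=n^{2-\frac{r}{(r-1)(k-1)}+o(1)}$.
\end{conjecture}

The smallest case not covered by Theorem~\ref{thm:tight} is $k=r=3$, where~\eqref{eq:JST} and Theorem~\ref{thm:general} give $\Omega(n^{5/4})\leq f_{3,3}(n)\leq n^{4/3+o(1)}$. Theorem~\ref{thm:walk} allows arbitrary states and circuits of bounded size, so it may also be useful with subgraphs other than stars.

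Finally, we made no attempt to estimate the factor $n^{o(1)}$. It cannot be bounded for $(k,r)=(3,2)$, since $f_{3,2}(n)=\Omega(n\log n)$ by~\cite{DHL}.

\begin{question}
Let $r\geq3$, $k\geq 3$ and $k\equiv1$ or $2\pmod r$. Is $f_{k,r}(n)=O\big(n^{2-\frac{r}{(r-1)(k-1)}}\big)$?
\end{question}

\end{document}
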